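\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exams}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gdim}{gl.dim}
\DeclareMathOperator{\pdim}{pr.dim}
\DeclareMathOperator{\ddim}{der.dim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
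\newcommand{\gP}{\mathfrak P}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gr}{\mathfrak r}
\newcommand{\cX}{\mathscr X}
\newcommand{\cS}{\mathscr S}
\newcommand{\cD}{\mathscr D}
\newcommand{\sE}{\mathsf E}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Non-commutative resolutions and maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{complement} of a module $M$ is a module $M'$ such that $\End(M\oplus M')$ has finite global dimension. Complements exist for modules over artin algebras and for lattices over one-dimensional orders. We prove that in every Krull dimension the existence of a complement, for any module over any finite algebra, reduces to the resolution of finitely many maximal orders. We then resolve split maximal orders, by induction on their singular loci, over rings with a non-commutative crepant resolution. As a consequence, a module over a regular ring has a complement if it is locally free outside a curve. So does every equivariant module over every equivariant algebra on the space of square matrices.
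\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Auslander \cite{Aus} showed that every artin algebra $A$ has a generator whose endomorphism ring $\La$ is of finite global dimension. Then $A=e\La e$ for an idempotent $e$, and $\La$ can be regarded as a resolution of $A$. K\"onig \cite{Kon} constructed resolutions of one-dimensional orders; see also \cite{Leu,BDG}. Iyama \cite{Iy1,Iy2} proved more in both situations: each module (respectively, each lattice) $M$ has a \emph{complement}, that is, a module $M'$ with $\gdim\End(M\oplus M')<\infty$. This is how he established the finiteness of the representation dimension. The Auslander envelope of a Backstr\"om ring, studied by Drozd \cite{Dr}, is a resolution obtained in one step, by gluing a hereditary ring with a semisimple one.

In higher dimension resolutions need not exist \cite{DITV}. They have been constructed for important classes of normal domains \cite{BLV,SVdB,FMS}, and the non-normal case was taken up in \cite{DFI}. The latter paper also asks which reflexive modules over a regular ring have endomorphism rings of finite global dimension. Examples built from syzygies of modules of finite length are given in \cite{DFI,Syz}.

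The constructions of Auslander, K\"onig and Iyama remove one semisimple layer at a time. In higher dimension the layers are orders, usually singular ones, and each of them has to be resolved inside the original module category. We show that this can always be done, provided the layer has a resolution by \emph{reflexive} modules, and that this provision reproduces itself in the induction. The result is Iyama's theorem in all dimensions, up to the case of maximal orders.

Section~\ref{s1} fixes the terminology. In Section~\ref{s2} we introduce \emph{categories with quotients} and cut their objects into prime layers. Section~\ref{s3} contains the gluing theorem, which is then applied in three different categories. In Section~\ref{s4} we prove the main result, Theorem~\ref{main}: a module over a finite algebra over an excellent ring has a complement whenever finitely many maximal orders constructed from it are resolvable. The algebra may be non-commutative and non-reduced, and the module may have torsion. In Section~\ref{s5} we treat the maximal orders $\End_S(L)$, where $S$ has a non-commutative crepant resolution. Section~\ref{s6} gives cases in which all the hypotheses can be verified. They include all reflexive modules over regular rings of dimension at most $4$, all vector bundles on the punctured spectrum of a regular local ring, and all equivariant modules for several group actions with finitely many orbits.

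We do not decide which maximal orders are resolvable. Some hypothesis on them is unavoidable, since the normal domain $\mathbb C[[x,y,z]]/(x^3+y^3+z^3)$ has no faithful module with endomorphism ring of finite global dimension \cite[Cor.\,2.1]{DITV}.

\section{Resolvable algebras}\label{s1}

Throughout, $R$ is an excellent commutative ring of finite Krull dimension. An \emph{algebra} is an $R$-algebra which is finitely generated as an $R$-module. Modules are finitely generated right modules unless stated otherwise, and endomorphisms act on the left. Supports are taken in $\Spec R$. We write $\add X$ for the class of direct summands of the objects $X^m$.

Let $T$ be a prime algebra and $\gp=\Ker(R\to T)$. Then $\gp$ is prime, $T$ is torsion free over $R/\gp$ and $Q(T)=T_\gp$ is a simple artinian ring. A $T$-module is a \emph{lattice} if it is torsion free over $R/\gp$. It is \emph{reflexive} if it is isomorphic to a submodule $Y\subseteq T^a$ such that $T^a/Y$ is a lattice. We call $T$ a \emph{maximal order} if no bigger subring of $Q(T)$ is finite over $R$.

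Every ascending chain of $R$-finite rings between $T$ and $Q(T)$ stabilizes. Indeed, the integral closure $S$ of $R$ in the centre of $Q(T)$ is finite over $R$, and all these rings lie in the dual of the $S$-lattice $ST$ with respect to the reduced trace.

\begin{defin}
A prime algebra $T$ is \emph{resolvable} if there is a reflexive module $Y=T\oplus Y'$ with $\gdim\End_T(Y)<\infty$. The least such global dimension is denoted by $r(T)$.
\end{defin}

Maximal orders of Krull dimension at most $1$ are hereditary, hence resolvable. The following estimate is standard, cf.\ \cite{APT}.

\begin{lemma}\label{apt}
Let $e$ be an idempotent of an algebra $\La$ and $J=\La e\La$. Suppose that $\gdim e\La e\le h$, $\gdim\La/J\le t$ and that $\La/J$ has projective dimension at most $k$ as a left $\La$-module. Then $\gdim\La\le h+t+k+1$.
\end{lemma}

\begin{proof}
Every left $\La/J$-module has projective dimension at most $t+k$ over $\La$. Let $X$ be a left $\La$-module and $P_\bullet$ a projective resolution of $eX$ over $e\La e$ of length at most $h$. The cone of $\La e\otimes_{e\La e}P_\bullet\to X$ has homology only in degrees $0,\dots,h+1$, and this homology is killed by $e$. So $\Ext^n(-,X')$ vanishes on the cone for all modules $X'$ and all $n>h+1+t+k$. It also vanishes on $\La e\otimes P_\bullet$, hence on $X$.
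\end{proof}

\section{Categories with quotients}\label{s2}

Let $\cX$ be an additive $R$-linear category whose modules of morphisms are finitely generated. Let $\sE$ be an $R$-linear functor from $\cX$ to the category of all modules, not necessarily finitely generated, over some algebra $B$. We say that $f:X\to X'$ \emph{kills} a submodule $K\subseteq\sE X$ if $\sE f(K)=0$. We fix an integer $k\ge1$ and an object $P$ with $\sE P=0$.

\begin{defin}\label{quot}
We call $\cX$ a \emph{category with quotients} if for each object $X$ and each finitely generated submodule $K\subseteq\sE X$ there is a morphism $q:X\to X/K$ with the following properties.
\begin{itemize}
\item[(Q1)] $\sE q$ is surjective with kernel $K$.
\item[(Q2)] Every morphism from $X$ that kills $K$ factors through $q$.
\item[(Q3)] The kernel of $q^*:\cX(X/K,-)\to\cX(X,-)$ has a resolution of length at most $k-2$ by functors $\cX(P',-)$ with $P'\in\add P$. For $k=1$ this means that the kernel is zero.
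\end{itemize}
An object $X$ is \emph{cogenerated} by $V$ if there is $f:X\to V^m$ with $\sE f$ injective. An \emph{envelope} of $V$ is an object $W$ cogenerated by $V$ such that $V\oplus P\in\add W$ and $\gdim\End(W)<\infty$.
\end{defin}

\begin{exams}\label{ex}
In both examples $k=1$ and $P=0$.
\begin{enumerate}
\item Let $\cX$ be the category of modules over an algebra and $\sE X=X$. Then $X/K$ is the usual quotient, and an envelope of $V$ is a complement of $V$.
\item Let $\cX$ be the category of lattices over a prime algebra $A$. Put $Q=Q(A)$ and $\sE X=(X\otimes_AQ)/X$. Here $X/K$ is the preimage of $K$ in $X\otimes_AQ$ and $q$ is the inclusion. The objects cogenerated by $A$ are the reflexive modules. Hence $A$ has an envelope if and only if it is resolvable.
\end{enumerate}
A third example, with $k>1$, appears in Section~\ref{s5}.
\end{exams}

From now on $\cX$ is a category with quotients. Let $V$ be an object, $A=\End(V)$ and $\gP$ a prime ideal of $A$. Denote by $\gp$ its preimage in $R$ and set
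\[
T=A/\gP,\qquad N=\{\xi\in\sE V\mid\gP\xi=0\}.
\]

\begin{defin}
The ideal $\gP$ is \emph{admissible} if $N$ is non-zero, finitely generated and torsion free over $R/\gp$, and every morphism $V\to V/N$ kills $N$. In this case we call $T$ a \emph{layer}.
\end{defin}

Whenever $N$ is finitely generated, $V/N$ is cogenerated by $V$. Indeed, generators of $\gP$ factor through $V/N$ by (Q2), and their common kernel on $\sE V$ is $N$.

\begin{lemma}\label{adm}
If $\sE V$ is non-zero and finitely generated, then $A$ has an admissible prime ideal.
\end{lemma}

\begin{proof}
Let $\gP$ be maximal among the annihilators in $A$ of non-zero $A$-$B$-subbimodules of $\sE V$. It is prime, and it is the annihilator of each non-zero subbimodule of $N$. In particular, $N$ is torsion free over $R/\gp$. Let $\pi:V\to V_1=V/N$ be the quotient. Then $\gP=\cX(V_1,V)\pi$ by (Q1) and (Q2).

Let $I\supseteq\gP$ be the ideal of $A$ spanned by all compositions $V\to V_1\to V$. As $V_1$ is cogenerated by $V$, it is enough to prove that $I=\gP$. Suppose not. Tensor all modules of morphisms and all values of $\sE$ with the completion of $R_\gp$, and mark the result by a hat. The ring $\hat A$ is semiperfect and $\hat A/\hat\gP=Q(T)$ is simple, so $\hat I=\hat A$. Choose an idempotent $\eta\in\hat A$ lifting the unit of the factor $Q(T)$ of $\hat A/\rad\hat A$. Then
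\[
1-\eta\in\hat\gP,\qquad \eta\hat\gP\eta=\rad(\eta\hat A\eta).
\]
Write $1-\eta=s\pi$ and $\eta=\sum_ig_if_i$, where $s$ and $g_i=\eta g_i$ go from $V_1$ to $V$, while $f_i=f_i\eta$ go from $V$ to $V_1$. Put $g_i'=g_i(1-\pi s)$. Then
\[
g'_i\pi=g_i\pi\eta\in\eta\hat\gP\eta,\qquad
\sum_ig_i'f_i=\eta-\sum_i(g_i\pi)(sf_i)\in\eta+\eta\hat\gP\eta .
\]
So the last sum is invertible in $\eta\hat A\eta$. Since $\sE\pi$ is surjective, we get
\[
\eta\,\widehat{\sE V}\subseteq\sum_ig_i'\,\widehat{\sE V_1}
=\sum_ig'_i\pi\,\widehat{\sE V}\subseteq\rad(\eta\hat A\eta)\cdot\eta\,\widehat{\sE V}.
\]
By the Nakayama lemma $\eta\,\widehat{\sE V}=0$. This is impossible, because $\eta$ acts as the identity on $\hat N\ne0$.
\end{proof}

\section{Gluing}\label{s3}

We keep the notation of the preceding section.

\begin{theorem}\label{glue}
Let $\gP$ be an admissible prime ideal of $\End(V)$. Suppose that the layer $T$ is resolvable and that $V/N$ has an envelope $W$. Then $V$ has an envelope $U\oplus W$. Moreover, if $\La=\End(U\oplus W)$, $e$ is the projection onto $W$ and $J=\La e\La$, then
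\begin{enumerate}
\item $\gdim\La/J=r(T)$;
\item $J$ has projective dimension at most $k-1$ as a left $\La$-module;
\item $\gdim\La\le\gdim\End(W)+r(T)+k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=T\oplus Y'$ be a reflexive module that realizes $r(T)$. Embed $Y$ into $T^a$ so that $T^a/Y$ is a lattice. Choose a matrix $\lambda:V^r\to V^a$ over $A$ whose reduction $\bar\lambda:T^r\to T^a$ has image $Y$. It acts on $N^r=T^r\otimes_TN$ as $\bar\lambda\otimes1$. Set
\[
K=\Ker(\lambda:N^r\to N^a),\qquad q:V^r\to U=V^r/K,\qquad N_U=N^r/K\subseteq\sE U.
\]
We take $\lambda=1_V\oplus\lambda'$, following the decomposition of $Y$, and accordingly $q=1_V\oplus q'$. Thus $V$ is a direct summand of $U$.

Let $V_1=V/N$ and let $\pi:V^r\to V_1^r$ be the sum of $r$ copies of the quotient morphism. By (Q2), $\lambda=\mu q$ and $\pi=\rho q$ for some $\mu:U\to V^a$ and $\rho:U\to V_1^r$. The kernel of $\sE\rho$ is $N_U$, and $\sE\mu$ maps $N_U$ isomorphically onto $YN\subseteq N^a$. Hence $U$ is cogenerated by $V\oplus V_1$, and $U\oplus W$ is cogenerated by $V$.

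Every morphism $V\to W$ kills $N$, since $\gP$ is admissible and $W$ is cogenerated by $V_1$. Composing with $q$, we see that every morphism from $U$ to an object of $\add W$ kills $N_U$. In particular, $\rho f$ kills $N_U$ for each $f\in\End(U)$, so $f$ preserves $N_U$. Therefore $N_U$ is a $\La$-submodule of $\sE(U\oplus W)$.

We claim that the image of $\La$ in $\End(N_U)$ is $\End_T(Y)$. The ring $Q(T)$ is simple artinian and $N_\gp\ne0$, so the functor $-\otimes_{Q(T)}N_\gp$ is exact and faithful. It follows that $N_U\simeq YN$ is the quotient of $Y\otimes_TN$ by its $R/\gp$-torsion, and that $\End_T(Y)$ acts on it faithfully. Given $\varphi\in\End_T(Y)$, choose $\psi\in\End(V^r)$ with $\bar\lambda\bar\psi=\varphi\bar\lambda$. Then $\psi$ preserves $K$, so $q\psi=fq$ for some $f\in\End(U)$, and $f$ acts on $N_U$ as $\varphi$.

Conversely, let $f\in\End(U)$ and let $\theta:T^r\to T^a$ be the reduction of the matrix $\mu fq$. Then $\theta(N^r)\subseteq YN$. So the composite $T^r\to T^a\to T^a/Y$ vanishes after tensoring with $N$, hence after localizing at $\gp$. As $T^a/Y$ is torsion free, $\theta(T^r)\subseteq Y$. Next, $\theta$ kills $K\supseteq(\Ker\bar\lambda)N$, and the same reasoning gives $\theta(\Ker\bar\lambda)=0$. Thus $\theta=\varphi\bar\lambda$ with $\varphi\in\End_T(Y)$, and $f$ acts on $N_U$ as $\varphi$. This proves the claim.

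Let $I_U\subseteq\cX(U,-)$ and $I_V\subseteq\cX(V^r,-)$ be the subfunctors of morphisms that kill $N_U$ and $N^r$, respectively. By (Q1) and (Q2) there are exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to\Ker\pi^*\to\cX(V_1^r,-)\to I_V\to0,\\
0\to\Ker q^*\to I_U\to I_V\to0.
\end{gathered}
\end{equation}
If $f\in I_U(X)$, then $fq=g\pi$ for some $g$, so $f-g\rho\in\Ker q^*$. By (Q3), $f-g\rho$ factors through $\add P$. Hence $f$ factors through $\add W$. We conclude that the annihilator of $N_U$ in $\La$ is exactly $J$. So $\La/J\simeq\End_T(Y)$, which gives (1).

As a left module, $J=\La e\oplus I_U(U\oplus W)$. Evaluate \eqref{seq} and the resolutions from (Q3) at $U\oplus W$. Since $V_1\oplus P\in\add W$, the representable functors give projective $\La$-modules, and we obtain (2). Finally, (3) follows from Lemma~\ref{apt}.
\end{proof}

\begin{remk}
If $T$ is simple artinian, one can take $Y=T$ and $U=V$. For $k=1$ this is a step of a rejective chain in the sense of \cite{Iy1,Iy2}. If, in Example~\ref{ex}\,(2), $V=A$ and $W=V/N$ is an overring $H$, the resulting ring $\End_A(A\oplus H)$ is the matrix ring formed from $A$, $H$ and the conductor, as in \cite{BDG,Dr}. The objects $V^r/K$ are what is needed in addition when $T$ is singular.
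\end{remk}

\begin{corol}\label{chain}
Let $\sE V$ be finitely generated. There is a chain of quotients $V=V_0\to V_1\to\dots\to V_n$ with $\sE V_n=0$ in which each step is given by an admissible prime ideal. Its layers $T_1,\dots,T_n$ are supported on $\Supp\sE V$. If they are resolvable and $V_n$ has an envelope, then $V$ has an envelope.
\end{corol}

\begin{proof}
Apply Lemma~\ref{adm} repeatedly. The kernels of the maps $\sE V\to\sE V_i$ strictly increase, so the process stops. Each layer acts faithfully on a subquotient of $\sE V$. The last assertion follows from Theorem~\ref{glue} by descending induction on $i$.
\end{proof}

\section{Reduction to maximal orders}\label{s4}

In Example~\ref{ex}\,(2) the values of $\sE$ are not finitely generated, so Lemma~\ref{adm} does not apply. Its place is taken by a non-commutative form of the Grauert--Remmert normality criterion. The commutative form is used for curves in \cite{Leu}.

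\begin{lemma}\label{GR}
Let $A$ be a prime algebra which is not a maximal order. There is a non-zero prime ideal $\gP$ such that
\[
H=\{x\in Q(A)\mid\gP x\subseteq A\}
\]
is an $R$-finite ring and $H\ne A$. This ideal is admissible for the object $V=A$ of the category of $A$-lattices, and $V/N=H$.
\end{lemma}

\begin{proof}
We may assume that $R\subseteq A$. Put $Q=Q(A)$. For a non-zero ideal $I$ of $A$ the ring $O(I)=\{x\in Q\mid Ix\subseteq I\}$ is finite over $R$. If $A\subseteq H'\subseteq Q$ is an $R$-finite ring, its conductor $C(H')=\{a\in A\mid aH'\subseteq A\}$ is a non-zero ideal and $H'\subseteq O(C(H'))$. So we can choose an ideal $\gP$ maximal among the non-zero ideals with $O(\gP)\ne A$. Put $H=O(\gP)$. By maximality, $C(H)=\gP$.

The ideal $\gP$ is prime. Indeed, let $I,I'$ be ideals strictly containing $\gP$ with $II'\subseteq\gP$. Then $I'H\subseteq O(I)=A$, so $I'\subseteq C(H)=\gP$, which is absurd. Let $\gp=\gP\cap R$. If the ring $H\cap A_\gp$ were bigger than $A$, its conductor, which strictly contains $\gP$, would contradict the choice of $\gP$. So $H/A$ is torsion free over $R/\gp$. In particular, $H_\gp\ne A_\gp$.

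Let $F=\{x\in Q\mid\gP x\subseteq A\}$. We have to show that $F=H$, that is, $\gP F=\gP$. Suppose not. Tensor with the completion of $R_\gp$ and choose $\eta$ as in the proof of Lemma~\ref{adm}. Then $\hat\gP\hat F=\hat A$. As $R$ is excellent, $\hat Q$ is an Azumaya algebra over a reduced ring, so $\hat A$ is semiprime.

Write $\eta$ as a sum of orthogonal primitive idempotents. They are pairwise conjugate. Let $\eps$ be one of them, $D=\eps\hat A\eps$ and $\gr=\rad D=\eps\hat\gP\eps$. Since $(1-\eta)\hat F\subseteq\hat A$, we have
\[
D=\eps\hat\gP\eta\hat F\eps+\eps\hat\gP(1-\eta)\hat F\eps\subseteq\gr\cdot\eps\hat F\eps+\gr .
\]
The ring $D$ is local, so $\omega x=\eps$ for some $\omega\in\gr$ and $x\in\eps\hat F\eps$. Then also $x\omega=\eps$, because $\eps\hat Q\eps$ is noetherian. Hence $\hat\gP\eps=\hat\gP x\omega\subseteq\hat A\omega$. It follows that
\[
\gr=D\omega,\qquad(1-\eta)\hat A\eps=(1-\eta)\hat A\eps\,\omega .
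\]
By the Nakayama lemma $(1-\eta)\hat A\eps=0$, so $(1-\eta)\hat A\eta=0$. As $\hat A$ is semiprime, $\eta$ is central, and $\eta\hat A$ is a matrix ring over $D$.

The bimodule $\gr/\gr^2$ has dimension $1$ over $D/\gr$ on the left. The same is true on the right, since $D/\gr$ is finite dimensional over the residue field of $R_\gp$. So $\gr=\omega D$. If $h\in\eps\hat H\eps$, then $\omega h\in\gr=\omega D$, whence $h\in D$. Thus $\eta\hat H=\eta\hat A$. Also $(1-\eta)\hat H\subseteq\hat\gP\hat H\subseteq\hat A$. Therefore $\hat H=\hat A$, a contradiction.

So $N=H/A$ and $V/N=H$. Each homomorphism $A\to H$ extends to an endomorphism of $H$, hence kills $N$.
\end{proof}

\begin{prop}\label{prime}
For each prime algebra $A$ there is a chain of rings $A=A_0\subset A_1\subset\dots\subset A_n=\Ga$ in $Q(A)$, where $\Ga$ is a maximal order, and there are prime quotients $T_i$ of $A_{i-1}$ supported on $\Supp(\Ga/A)$, with the following property. If $\Ga$ and all $T_i$ are resolvable, so is $A$, and
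\[
r(A)\le r(\Ga)+\sum_{i=1}^n(r(T_i)+2).
\]
\end{prop}

\begin{proof}
Iterate Lemma~\ref{GR}. The chain stops at a maximal order, and $T_i$ acts faithfully on $A_i/A_{i-1}$. Homomorphisms of $A_i$-lattices are the same over $A_i$ and over $A_{i-1}$. So an envelope of $A_i$ among $A_i$-lattices is also an envelope among $A_{i-1}$-lattices, and Theorem~\ref{glue} applies with $k=1$.
\end{proof}

Let now $M$ be a module over an arbitrary algebra. Corollary~\ref{chain}, applied to Example~\ref{ex}\,(1), gives finitely many prime algebras. Proposition~\ref{prime} assigns to each of them a maximal order and finitely many prime algebras of smaller Krull dimension. We apply it to these in turn, and so on. This produces a finite family of maximal orders, which we call a \emph{family of maximal orders of $M$}. It may depend on the choice of the prime ideals.

\begin{theorem}\label{main}
Let $A$ be an algebra and $M$ an $A$-module. If all members of some family of maximal orders of $M$ are resolvable, then there is a submodule $M'\subseteq M^m$, for some $m$, such that
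\[
\gdim\End_A(M\oplus M')<\infty .
\]
If $M=A$ is commutative, the members of such a family are normal domains.
\end{theorem}

\begin{proof}
By Proposition~\ref{prime} and induction on the Krull dimension, all prime algebras met in the construction are resolvable. Now apply Corollary~\ref{chain}, where $V_n=0$. If $M=A$ is commutative, the $V_i$ are cyclic modules. So their layers are commutative domains, and the same holds at all later steps.
\end{proof}

For $M=A$ we get a categorical resolution of the kind considered in \cite{Dr}. Here $\cD^b(A)$ is the bounded derived category of finitely generated modules, and $\ddim A$ is its dimension in the sense of Rouquier.

\begin{corol}
Suppose that the layers $T_1,\dots,T_n$ of the module $A$ are resolvable. Then $A\simeq e\La e$ for an algebra $\La$ with $\gdim\La\le\sum_ir(T_i)+2(n-1)$. The category $\cD^b(\La)$ has a semi-orthogonal decomposition into the derived categories of resolutions of the $T_i$, and
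\[
\ddim A\le\sum_{i=1}^nr(T_i)+n-1.
\]
\end{corol}

\begin{proof}
Let $\La$ be the endomorphism ring of the envelope of $A$ constructed above. In the first application of Theorem~\ref{glue} we have $W=0$ and $J=0$. Each further one adds at most $r(T_i)+2$ to the global dimension. At every step the idempotent ideal $J$ is projective on one side, so the derived category decomposes into those of the quotient by $J$ and of $\End(W)$ \cite{BDG}. The derived dimension of an algebra does not exceed its global dimension \cite{KK}. So the last bound follows from \cite[Lem.\,4.1]{Dr} and the essential surjectivity of $\cD^b(\La)\to\cD^b(A)$.
\end{proof}

\section{Reflexive modules}\label{s5}

Let $S$ be an excellent normal Cohen--Macaulay domain of finite dimension. Recall that a \emph{non-commutative crepant resolution} of $S$ is a ring $\La=\End_S(L_0)$, where $L_0\ne0$ is reflexive, such that $\La$ is a maximal Cohen--Macaulay $S$-module and $\gdim\La_\gp=\dim S_\gp$ for all $\gp$. A regular domain is such a resolution of itself.

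We use two standard facts \cite[Sec.\,2]{IW}. First, maximal Cohen--Macaulay $\La_\gp$-modules are projective. Second, for each reflexive $S$-module $L\ne0$ the functor $\Hom_S(L,-)$ is an equivalence between reflexive $S$-modules and the $\End_S(L)$-modules which are reflexive over $S$.

For $j\ge1$ let $\cS_j$ be the category of $\La$-modules $X$ which are reflexive over $S$ and satisfy $\Ext_\La^i(X,\La)=0$ for $0<i<j$. The way of killing a submodule of $\Ext^j$ in the next proof goes back to \cite{AB}.

\begin{prop}\label{third}
The category $\cS_j^{\mathrm{op}}$, with $\sE X=\Ext_\La^j(X,\La)$, $P=\La$ and $k=j+1$, is a category with quotients.
\end{prop}

\begin{proof}
Let $X\in\cS_j$ and let $K\subseteq\sE X$ be a left $\La$-submodule. Since $X$ is reflexive, $\pdim X_\gp\le\max(0,\dim S_\gp-2)$. So the support of $K$ has codimension at least $j+2$. As $\La$ is Cohen--Macaulay, $\Ext^i_\La(K,\La)=0$ for $i\le j+1$.

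Take a projective resolution $P_\bullet\to K$ and write $(-)^*=\Hom_\La(-,\La)$. Then $0\to P_0^*\to\dots\to P_{j+1}^*$ is exact. Hence $C=\Ker(P_j^*\to P_{j+1}^*)$ is reflexive and has a projective resolution
\begin{equation}\label{res}
0\to P_0^*\to\dots\to P_{j-1}^*\to C\to0.
\end{equation}
Let $X'\in\cS_j$. The modules $\Ext^i(X',P_l^*)$ vanish for $0<i<j$, and $\Ext^j(X',P_l^*)=\Hom(P_l,\sE X')$. Dimension shifting along \eqref{res} now gives two things. First, \eqref{res} remains exact under $\Hom(X',-)$. Second, there are isomorphisms, natural in $X'$,
\[
\Ext^1(X',C)\simeq
\begin{cases}
\Hom(P_0,\sE X')&\text{if } j=1,\\
\Hom(K,\sE X')&\text{if } j\ge2.
\end{cases}
\]
In both cases $\Hom(K,\sE X')$ embeds naturally into $\Ext^1(X',C)$. Let
\[
0\to C\to X_K\xrightarrow{\ p\ }X\to0
\]
be the extension corresponding to the inclusion $K\subseteq\sE X$. The module $X_K$ is reflexive over $S$.

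By \eqref{res}, $\Ext^i(C,\La)=0$ for $i\ne0,j-1$, while $\Ext^{j-1}(C,\La)$ is $K$ if $j\ge2$ and $P_0$ if $j=1$. By the choice of the extension, the connecting map from this module to $\sE X$ is, up to sign, the inclusion of $K$ or the composite $P_0\to K\to\sE X$, respectively. The long exact sequence shows that $X_K\in\cS_j$ and $\sE X_K=\sE X/K$. This is (Q1) for $q=p^{\mathrm{op}}$.

A homomorphism $f:X'\to X$ lifts to $X_K$ if and only if the pullback of the extension splits, that is, if and only if $\sE f(K)=0$. This is (Q2). The kernel of $\Hom(-,p)$ is $\Hom(-,C)$, so \eqref{res} gives (Q3).
\end{proof}

\begin{theorem}\label{max}
Let $\End_S(L_0)$ be a non-commutative crepant resolution of $S$ and $L\ne0$ a reflexive $S$-module. Let $Z$ be the closed set of primes $\gp$ with $L_\gp\notin\add(L_0)_\gp$. There are finitely many prime $S$-algebras supported on $Z$ such that, if they are resolvable, then $L$ has a reflexive complement and the maximal order $\End_S(L)$ is resolvable.
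\end{theorem}

\begin{proof}
The module $V^{(1)}=\Hom_S(L_0,L)$ lies in $\cS_1$ and is projective outside $Z$. Given $V^{(j)}\in\cS_j$, apply Corollary~\ref{chain} in $\cS_j^{\mathrm{op}}$ and let $V^{(j+1)}\in\cS_{j+1}$ be the last term of the chain. Passing from $X$ to $X_K$ does not change $\Ext^i(-,\La)$ for $i>j$. So all the layers are supported on $Z$.

For $j>\gdim\La$ the module $V^{(j)}$ is projective, and $V^{(j)}\oplus\La$ is an envelope of it. The functor $\Ext^j(-,\La)$ vanishes on $\cS_{j+1}$, so an envelope of $V^{(j+1)}$ in $\cS_{j+1}^{\mathrm{op}}$ is also an envelope in $\cS_j^{\mathrm{op}}$. If the layers are resolvable, descending induction on $j$ gives an envelope of $V^{(1)}$. It corresponds to a reflexive $S$-module $L'$ with $\gdim\End_S(L\oplus L')<\infty$.

Put $\Ga=\End_S(L)$ and $Y=\Hom_S(L,L\oplus L')$, so that $\End_\Ga(Y)\simeq\End_S(L\oplus L')$. It remains to check that $Y$ is reflexive over $\Ga$. Generators of $L$ define an embedding $S\to L^b$ which splits at all primes of height $1$. As $S$ is normal, its cokernel is torsion free. Hence every reflexive $S$-module embeds into some $L^a$ with torsion free cokernel. Applying $\Hom_S(L,-)$, we embed $Y$ into $\Ga^a$ with torsion free cokernel.
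\end{proof}

\section{Applications}\label{s6}

The first application shows that the modules asked for in \cite[Question 1.2]{DFI} can have an arbitrary vector bundle on the punctured spectrum as a direct summand.

\begin{theorem}\label{reg}
Let $R$ be a regular domain and $M$ an $R$-module which is locally free outside a closed set $Z$ of dimension at most $1$. Then $M$ has a complement, which can be chosen reflexive if $M$ is reflexive. In particular, this applies to all torsion free modules if $\dim R\le3$ and to all reflexive modules if $\dim R\le4$.
\end{theorem}

\begin{proof}
All prime algebras supported on $Z$ are resolvable by Proposition~\ref{prime}, since the maximal orders involved are hereditary. So for reflexive $M$ we can apply Theorem~\ref{max} with $S=L_0=R$.

In general, consider a chain $V_i$ for $M$ as in Corollary~\ref{chain}. Suppose that $V_i=M$ outside $Z$ and that the next submodule $N$ is not supported on $Z$. Then $\gp=0$. Outside $Z$ we therefore have $\gP=0$, $V_{i+1}=0$, and the layer $T$ equals $\End_R(M)$. All the other layers are supported on $Z$.

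Apply Proposition~\ref{prime} to $T$. Since $T$ is already maximal outside $Z$, the module $\Ga/T$ is supported on $Z$. The maximal order $\Ga$ lies in a full matrix algebra over the field of fractions, so $\Ga=\End_R(L)$ with $L$ reflexive. For $\gp\notin Z$ the ring $\Ga_\gp$ is a matrix ring over $R_\gp$. So $L_\gp$ is a direct sum of copies of a reflexive ideal, and it is free because $R_\gp$ is factorial. By Theorem~\ref{max}, $\Ga$ is resolvable. Hence so is $T$, and Corollary~\ref{chain} finishes the proof.
\end{proof}

For the rest of the paper $\kk$ is an algebraically closed field of characteristic $0$ and $R$ is a finitely generated $\kk$-algebra. Let a connected reductive group $G$ act rationally on $R$.

\begin{lemma}\label{equiv}
If the initial data are $G$-equivariant, then the layers and maximal orders produced in Theorem~\ref{main}, Proposition~\ref{prime} and Theorem~\ref{max} can be chosen equivariant.
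\end{lemma}

\begin{proof}
The prime ideals that can be chosen in Lemma~\ref{adm} are associated primes of the finitely generated left $A$-module $\sE V$. Those in Lemma~\ref{GR} are associated primes of $c^{-1}A/A$, where $c$ is a non-zero central element such that $A[c^{-1}]$ is a maximal order. In both cases they form a finite $G$-stable set. As $G$ is connected, each of them is stable, and so is $N$.

Thus $V/N$ is equivariant in Examples~\ref{ex}. In Proposition~\ref{third} we take an equivariant resolution $P_\bullet$. The class of the extension is then invariant, so it is represented by an equivariant extension, since $G$ is linearly reductive.
\end{proof}

No equivariance is required of the modules $Y$ that resolve the layers. The objects $U$ built from them are never used to produce further layers.

\begin{theorem}\label{orbits}
Suppose that $G$ has finitely many orbits on $\Spec R$ and that
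\begin{enumerate}
\item all stabilizers are connected and their projective representations lift to linear ones;
\item the normalization $\Spec S$ of each orbit closure is Cohen--Macaulay and has a non-commutative crepant resolution $\End_S(L_0)$ with $L_0$ equivariant.
\end{enumerate}
Then every equivariant prime $R$-algebra is resolvable, and every equivariant module over every equivariant $R$-algebra has a complement.
\end{theorem}

\begin{proof}
By Corollary~\ref{chain} and Lemma~\ref{equiv} it is enough to prove the first assertion. The support of an equivariant prime algebra is the closure of an orbit $O=G/H$, and we use induction on $\dim O$. By Proposition~\ref{prime} we only have to consider an equivariant maximal order $\Ga$.

The restriction of $\Ga$ to $O$ is the homogeneous bundle associated with a finite dimensional algebra on which $H$ acts. The radical and the blocks of this algebra are $H$-stable. Since $\Ga$ is prime, it is a full matrix algebra. By (1), $\Ga|_O$ is then the endomorphism sheaf of an equivariant vector bundle. In particular, the centre of $\Ga$ is the normalization $S$ of $\kk[\overline O]$.

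As $O$ is quasi-affine, the bundle is generated by a finite dimensional $G$-stable space of sections. Let $L$ be the reflexive hull over $S$ of the $\Ga$-module generated by this space. Then $\Ga\subseteq\End_S(L)$, and equality holds by maximality. Both $L$ and $L_0$ are locally free on $O$. So the prime algebras given by Theorem~\ref{max} are supported on $\overline O\setminus O$. They are equivariant by Lemma~\ref{equiv}, hence resolvable by induction. Therefore $\Ga$ is resolvable.
\end{proof}

\begin{exams}
The hypotheses of Theorem~\ref{orbits} hold in the following cases.
\begin{enumerate}
\item The group $\GL_n\times\GL_n$ acts on $n\times n$ matrices. The stabilizers are connected, with Levi factors $\GL_r\times\GL_{n-r}\times\GL_{n-r}$. The orbit closures are the determinantal varieties. They have non-commutative crepant resolutions \cite{BLV}, which can be given by modules of covariants for $\GL_r$ \cite{SVdB}. Such modules are equivariant.
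\item The group $\GL_n$ acts on skew-symmetric matrices of odd size $n$. The stabilizers are connected, with Levi factors $\mathrm{Sp}_{2r}\times\GL_{n-2r}$. The orbit closures are the Pfaffian varieties. For odd $n$ they have non-commutative crepant resolutions given by modules of covariants for $\mathrm{Sp}_{2r}$ \cite{SVdB}.
\end{enumerate}
\end{exams}

For a commutative ring regarded as a module over itself, crepancy is not needed. By \cite[Sec.\,1.3]{SVdB}, determinantal rings of generic matrices of any size and normal toric rings have reflexive generators with endomorphism rings of finite global dimension. For toric rings see also \cite{FMS}. In our terms, these rings are resolvable.

\begin{corol}
Let $R=\kk[x_{ij}]/I$, where $(x_{ij})$ is a generic $m\times n$ matrix and $I$ is any $\GL_m\times\GL_n$-stable ideal, or let $R$ be a quotient of a polynomial ring by any binomial ideal. Then $\gdim\End_R(R\oplus M')<\infty$ for some module $M'$.
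\end{corol}

\begin{proof}
In the first case the normal domains of Theorem~\ref{main} are equivariant and finite over orbit closures. The stabilizers are connected, so these domains are birational over the orbit closures. Hence they are the determinantal rings.

In the second case the layers of the module $R$ are the rings $R/\gp$, where the $\gp$ are associated primes of $R$, because all $V_i$ are cogenerated by $R$. By \cite{ES} these are affine semigroup rings. Apply Proposition~\ref{prime} and Lemma~\ref{equiv} repeatedly to each of them, with its own torus. All the normal domains that appear have a dense torus orbit, so they are toric. Thus the layers are resolvable, and Corollary~\ref{chain} applies.
\end{proof}

\end{document}
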